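\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{Step #1:}}\ }

\title[$\Z/2$-harmonic forms and spinors from regular polytopes]
{$\Z/2$-Harmonic Forms and Spinors from Regular Polytopes: the 16-Cell and a Classification}
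\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taubes and Wu found homogeneous $\Z/2$ harmonic forms and spinors on $\R^4$ that branch along the cone on the edges of five of the six regular 4-polytopes. We settle the sixth: the 16-cell supports $\Z/2$ harmonic spinors but no $\Z/2$ harmonic form. For all six polytopes we characterize the homogeneous solutions by a symmetry condition and find their asymptotic number. The same is done for the regular polytopes of every higher dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Analytic Theory}

\section{Introduction}

A $\Z/2$ harmonic form or spinor solves an equation of Dirac type, is defined only up to sign, and branches along a set of codimension two. The homogeneous ones on Euclidean space are the local models for all others (see \cite{T}). This paper determines which regular polytopes supply such models, and what the models are.

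The setting is as follows. Fix $n\ge3$. Let $Z\subset\R^n$ be a non-empty, finite union of closed polyhedral cones of codimension two with vertex at the origin. Let $\I\to\R^n-Z$ be a Euclidean line bundle with monodromy $-1$ on the small circles that link $Z$. Let $\Sigma$ be an irreducible complex Clifford module, with Hermitian generators obeying $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. The symbol $D$ denotes $d+d^*$ on forms and $\sum\gamma_a\partial_a$ on spinors.

\begin{definition}\label{def:main}
Let $\Omega\subset\R^n$ be open. An $\I$-valued $k$-form or spinor $v$ on $\Omega-Z$ is \emph{$\Z/2$ harmonic} when the following hold:
\begin{itemize}
\item $Dv=0$. For a $k$-form this says that $v$ is closed and coclosed.
\item $|v|$ extends to a locally H\"older continuous function on $\Omega$ that vanishes on $Z$.
\item $|\nabla v|^2$ is locally integrable on $\Omega$.
\end{itemize}
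It is \emph{homogeneous of degree $\nu$} when $\Omega=\R^n$ and its Cartesian components obey $v(\lambda x)=\lambda^\nu v(x)$ for $\lambda>0$.
\end{definition}

Here is the background. Taubes and Wu \cite{TW20} used symmetry to construct homogeneous examples on $\R^3$ with $Z$ the cone on the vertices of a tetrahedron, cube, icosahedron or dodecahedron. In \cite{TW26} they constructed homogeneous 1-forms, self-dual 2-forms and self-dual spinors on $\R^4$ with $Z$ the cone on the edges of the 5-, 8-, 24-, 120- or 600-cell. They point out that their method does not apply to the 16-cell. Franceschini, Mazzeo and Minter \cite{FMM} carried the symmetry method for two-valued harmonic functions, and thus for 1-forms, to higher dimensions. Chen and He \cite{CH} proved that a generic set of rays in $\R^3$ supports no homogeneous 1-form, nor does a set of four rays of which two are opposite. They also found infinitely many sets of rays that do. See \cite{HHS} for the rigidity of such models and \cite{CH2} for their use in gluing constructions.

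The first theorem completes the picture on $\R^4$. All polytopes are convex and centered at the origin.

\begin{theorem}\label{thm:four}
Let $Z$ be the cone on the edges and vertices of a regular polytope $P\subset\R^4$.
\begin{itemize}
\item If $P$ is the 16-cell, then there are non-zero, homogeneous, $\Z/2$ harmonic self-dual spinors. However, every $\Z/2$ harmonic form on a ball centered at the origin is zero. In particular there are no homogeneous 1-forms or self-dual 2-forms.
\item For every $P$, the homogeneous, $\Z/2$ harmonic 1-forms of degree at most $L$ span a space of dimension $(\delta+o(1))L^3/3$ as $L\to\infty$. So do the self-dual 2-forms and (over $\C$) the self-dual spinors. The number $\delta$ is given by this table:
\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccccc}
\toprule
 & 5-cell & 8-cell & 16-cell & 24-cell & 120-cell & 600-cell\\
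\midrule
forms & $1/60$ & $1/96$ & $0$ & $1/96$ & $1/7200$ & $7/1440$\\
spinors & $2/15$ & $1/12$ & $1/8$ & $1/12$ & $1/450$ & $2/75$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Behind the count is the fact that a certain amount of symmetry is necessary as well as sufficient. A rotation through $2\pi/m$ about a face of $Z$ has a preferred lift to the $\I$-valued forms and spinors. A form is called \emph{admissible} when it has no component on which one of these lifts acts by $e^{\pm\pi\ii/m}$, and a spinor when it has no component on which one acts by $1$. (Definition~\ref{def:adm} has the details, and Section~\ref{sec:proofs} specifies the rotations for each polytope.)

\begin{theorem}\label{thm:all}
Let $Z$ be the cone on the $(n-3)$-skeleton of a regular polytope $P\subset\R^n$, with $n\ge3$.
\begin{itemize}
\item There are non-zero, homogeneous, $\Z/2$ harmonic spinors of infinitely many degrees.
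\item Let $1\le k\le n-1$. If $P$ is not the cross-polytope, then there are non-zero, homogeneous, $\Z/2$ harmonic $k$-forms of infinitely many degrees. If $P$ is the cross-polytope, then every $\Z/2$ harmonic form on a ball centered at the origin is zero.
\item Suppose that $P$ is not the dodecahedron. Then every $\Z/2$ harmonic form or spinor on a ball centered at the origin is admissible. The homogeneous 1-forms are exactly the differentials of the homogeneous harmonic extensions of the admissible Laplace eigensections of $\I$ on $S^{n-1}$, and Proposition~\ref{prop:count} counts all homogeneous solutions.
\end{itemize}
\end{theorem}

The case $n=3$ says that the three coordinate axes in $\R^3$ are the singular set of a $\Z/2$ harmonic spinor and of no $\Z/2$ harmonic 1-form.

The proofs apply to other singular sets. Let $W$ be a finite reflection group, and $S$ a set of edges of its Coxeter diagram. Each edge names a codimension-two face of a chamber. Let $Z_S$ be the union of the $W$-orbits of the faces named by $S$.

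\begin{theorem}\label{thm:cox}
Let $W$ be irreducible of rank $n\ge3$, let $S$ be non-empty, and let $Z=Z_S\subset\R^n$.
\begin{itemize}
\item There are non-zero, homogeneous, $\Z/2$ harmonic spinors.
\item If all edges in $S$ have odd label, then there are non-zero, homogeneous, $\Z/2$ harmonic $k$-forms for each $k$ from $1$ to $n-1$.
\item If an edge in $S$ has even label, then every $\Z/2$ harmonic form on a ball centered at the origin is zero, except possibly when $S$ is the whole diagram of $B_3$ or of $F_4$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:family}
For positive integers $a,b$, let $P$ be the convex hull of a regular $4a$-gon and a regular $4b$-gon in orthogonal planes of $\R^4$. The cone on the edges of $P$ is the singular set of a non-zero, homogeneous, $\Z/2$ harmonic self-dual spinor.
\end{proposition}

Two questions are not decided here. One is whether forms exist in the two exceptional cases of Theorem~\ref{thm:cox}. The other is whether the dodecahedron in $\R^3$ has non-admissible solutions.

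A word about the proofs. Sections~\ref{sec:top}--\ref{sec:count} construct solutions. The idea of using a rotation to remove the lowest Fourier mode along $Z$ is from \cite{TW20}. The difference is that the symmetry group is only asked to act projectively, and all of its representations are allowed. Sections~\ref{sec:res}--\ref{sec:red} prove the converse. They rest on a residue identity for Killing fields on $S^2$. Identities of this kind are due to Taubes and Wu \cite{TW24} and were developed by Chen and He \cite{CH}. Here the identity is split according to the antipodal map and read as a statement about points on $\mathbb{CP}^1$. Part~2 contains the group theory and proves the theorems.

\section{The Line Bundle $\I$ and the Lifted Reflections}\label{sec:top}

See \cite{Hum} for the standard facts about reflection groups. Let $W\subset O(n)$ be a finite reflection group, which may fix a non-zero subspace. Choose a closed chamber $C$, with simple reflections $s_i$ and inward unit normals $\alpha_i$. If $m_{ij}$ is the order of $s_is_j$, then $\langle\alpha_i,\alpha_j\rangle=-\cos(\pi/m_{ij})$. A pair $ij$ with $m_{ij}\ge3$ is called a \emph{bond}.

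For a set $J$ of indices, let $F_J$ be the part of $C$ that is fixed by the group $W_J$ generated by $\{s_i\}_{i\in J}$. Its $W$-translates are the faces of type $J$. Given a non-empty set $S$ of pairs, bonds or not, let $Z=Z_S$ be the union of the faces with type in $S$.

Suppose that $|J|=3$. Near a relative interior point of $F_J$, the set $Z$ is the product of the span of $F_J$ with the cone on a finite subset of the normal 2-sphere. That subset is the \emph{link} of $F_J$. The product is the version of $Z$ defined by $W_J$ and the pairs from $S$ that lie in $J$. Say that $S$ is \emph{even} when every link has an even number of points.

\begin{lemma}\label{lem:I}
If $S$ is even, then $\I$ exists and is unique up to isomorphism. The set $S$ is even if it consists of bonds, and also if it consists of all pairs with $m_{ij}$ even.
\end{lemma}

\begin{proof}
Alexander duality identifies $H^1(\R^n-Z;\Z/2)$ with the group of mod~2 cycles made from the codimension-two faces of $Z$. The value of a class on a linking circle is the coefficient of the linked face. The sum of all faces is a cycle exactly when $S$ is even.

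A bond $ij\subset J$ contributes $|W_J|/2m_{ij}$ points to the link of $F_J$. This number is $4$ for $A_3$, it is $8$ or $6$ for $B_3$, it is $20$ or $12$ for $H_3$, and it is $2$ when $W_J$ is reducible. For the last assertion, note that $m_{ij}$ is the number of mirrors containing the span of a face of type $ij$. So in that case $Z$ is a union of linear subspaces, and its links consist of antipodal pairs.
\end{proof}

Assume from now on that $S$ is even. A \emph{field} is a section of $V\otimes\I$, where $V$ is either the complexified exterior algebra of $\R^n$ or $\Sigma$. By uniqueness of $\I$, each element of $W$ has two isometric lifts to $\I$. Let $\tilde s_i$ be the lift of $s_i$ that is the identity over the interior of the $i$-th wall of $C$. Define an involution $\sigma_i$ of the space of fields as follows. On forms, it is pull-back by $\tilde s_i$. On spinors,
\[
(\sigma_i\psi)(x)=\gamma(\alpha_i)\,\tilde s_i\,\psi(s_ix).
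\]
Let $G$ be the group generated by $-1$ and the $\sigma_i$. There is one version of $G$ for forms and one for spinors. An element of $G$ that covers the identity of $\R^n$ is $\pm1$, so $G/\{\pm1\}=W$. Set
\[
R_{ij}=\sigma_j\sigma_i\ \text{ on forms},\qquad R_{ij}=-\sigma_j\sigma_i\ \text{ on spinors}.
\]

To describe $R_{ij}$ near a relative interior point of $F_{ij}$, write $m=m_{ij}$. Take Euclidean coordinates $z=x_1+\ii x_2=\rho e^{\ii\theta}$ and $y=(x_3,\dots,x_n)$ in which $C$ is the wedge $0\le\theta\le\pi/m$ and $s_i$ fixes $\theta=0$. A field is a function of $(\rho,\theta,y)$ that is $2\pi$-antiperiodic in $\theta$ when $ij\in S$, and periodic otherwise. The lifts $\tilde s_i$ and $\tilde s_j$ send $\theta$ to $-\theta$ and $2\pi/m-\theta$. Also, $-\gamma(\alpha_j)\gamma(\alpha_i)=\exp(-\frac\pi m\gamma_1\gamma_2)$.

Give $dz$, $d\bar z$ and $dy$ the \emph{weights} $1$, $-1$ and $0$, and let weights add under wedge product. Give a spinor $\eta$ with $\gamma_1\gamma_2\eta=\pm\ii\eta$ the weight $\pm\frac12$. Then, for $\eta\in V$ of weight $q$,
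\begin{equation}\label{eq:R}
R_{ij}\bigl(h(\rho,y)\,e^{\ii\mu\theta}\eta\bigr)=e^{-2\pi\ii(\mu+q)/m}\,h(\rho,y)\,e^{\ii\mu\theta}\eta .
\end{equation}
Here $\mu\in\Z+\frac12$ when $ij\in S$, and $\mu\in\Z$ otherwise. It follows that
\begin{equation}\label{eq:rel}
\sigma_i^2=1,\qquad
R_{ij}^{\,m_{ij}}=\begin{cases}-1&ij\in S\\ +1&ij\notin S\end{cases}\ \text{(forms)},\qquad
R_{ij}^{\,m_{ij}}=\begin{cases}+1&ij\in S\\ -1&ij\notin S\end{cases}\ \text{(spinors)}.
\end{equation}
These relations, with $-1$ a central involution, define a group of order at most $2|W|$. So they are a presentation of $G$. In all representations of $G$ below, $-1$ is required to act as $-1$.

\begin{lemma}\label{lem:split}
Suppose that $S$ consists of bonds with odd label. Then the action of $W$ lifts to $\I$. For $ij\in S$, the rotation $s_js_i$ acts on forms as $-R_{ij}$. On spinors, $R_{ij}$ is the action of the odd order lift of $s_js_i$ to $\mathrm{Spin}(n)$.
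\end{lemma}

\begin{proof}
The Coxeter diagram is a forest. So there are signs $\epsilon_i$ with $\epsilon_i\epsilon_j=-1$ on the bonds in $S$ and $\epsilon_i\epsilon_j=1$ on the other bonds. By \eqref{eq:rel}, the maps $\epsilon_i\tilde s_i$ obey the Coxeter relations. The rest follows from the definitions and \eqref{eq:rel}.
\end{proof}

\begin{definition}\label{def:adm}
For $ij\in S$, the \emph{forbidden} eigenvalues of $R_{ij}$ are $e^{\pm\pi\ii/m_{ij}}$ in the case of forms, and $1$ in the case of spinors. A representation of $G$ is \emph{admissible} when no $R_{ij}$ with $ij\in S$ has a forbidden eigenvalue. A field is admissible when the span of its $G$-orbit is. Set
\begin{equation}\label{eq:delta}
\delta=\frac1{|W|}\sum_U(\dim U)^2,
\end{equation}
where the sum is over the admissible irreducible representations.
\end{definition}

Equivalently, a field is admissible when it is killed by the projections to the forbidden eigenspaces of all conjugates of the $R_{ij}$ with $ij\in S$. These conjugates commute with $D$, $d$, $d^*$, the dilations, and exterior, interior and Clifford multiplication by $x$. Hence all of these operators preserve admissibility.

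\section{Some Analysis of Bounded Harmonic Fields}

Let $\cB(\Omega)$ be the space of fields $u$ on $\Omega-Z$ such that $\Delta u=0$ and $|u|$ is bounded on $K-Z$ for each compact $K\subset\Omega$. In what follows, $c_0$ denotes a constant that depends only on $W$, and $c$ one that can also depend on $u$ and on a compact set. A finite union of codimension-two subspaces is polar and has zero capacity. In particular, a subharmonic function on $\Omega-Z$ that is locally bounded on $\Omega$ extends to a subharmonic function on $\Omega$ (see \cite[Chapter 5]{AG}).

\begin{lemma}\label{lem:reg}
Let $u\in\cB(\Omega)$.
\begin{itemize}
\item $|u|$ is subharmonic on $\Omega$. If $B(x,2r)\subset\Omega$, then
\begin{equation}\label{eq:cacc}
\int_{B(x,r)}|\nabla u|^2\le c_0\,r^{n-2}\sup_{B(x,2r)}|u|^2 .
\end{equation}
\item There is $\beta\in(0,1)$ such that $|u|\le c\,\dist(\cdot,Z)^\beta$ on compact sets, and $|u|$ is locally H\"older continuous.
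\item If $Z$ is locally invariant in $\Omega$ under translation along a vector $e$, then $\partial_eu\in\cB(\Omega)$.
\end{itemize}
In particular, a solution of $Dv=0$ is $\Z/2$ harmonic if and only if it lies in $\cB(\Omega)$.
\end{lemma}

\begin{proof}
The proof has one step for each bullet.

\step1 The function $|u|$ is subharmonic off $Z$, hence on $\Omega$. If $\chi$ has compact support in $\Omega-Z$, then $\int\chi^2|\nabla u|^2\le4\int|\nabla\chi|^2|u|^2$. Take $\chi$ to be a standard cut-off for $B(x,2r)$ times a function that vanishes within $\varepsilon$ of $Z$, equals $1$ beyond $2\varepsilon$, and has gradient at most $c_0/\varepsilon$. The part of the ball within $2\varepsilon$ of $Z$ has volume at most $c_0\varepsilon^2r^{n-2}$. Letting $\varepsilon\to0$ gives \eqref{eq:cacc}.

\step2 It is enough to treat a real section $u$ of $\I$. Let $x\in Z$, say $x\in F_{ij}$, and suppose that $|u|\le M$ on $B(x,r)$. Fix a unit vector $e$ in the relative interior of $F_{ij}$. A positive root is non-negative at $x$, and it is positive at $e$ unless it vanishes on $F_{ij}$. So the point $x+\frac r8e$ has distance at least $r/c_0$ from every mirror that does not contain $F_{ij}$. Therefore $B(x,r/4)$ contains a linking circle whose distance from $Z$ is at least $r/c_0$.

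The section $u$ vanishes at some point $x'$ of this circle. By the interior gradient estimate, $|u|\le M/2$ on a ball $B(x',r/c_0)$, with $c_0>4$. If $x''\in B(x,r/4)$, then that ball lies in $B(x'',3r/4)\subset B(x,r)$. The mean value inequality now gives $|u(x'')|\le(1-c_0^{-1})M$. Iteration proves the bound by $\dist(\cdot,Z)^\beta$. H\"older continuity follows from this bound and the interior gradient estimate.

\step3 The difference quotients of $u$ along $e$ belong to $\cB$ on a slightly smaller set. Their local $L^2$ norms are uniformly bounded by \eqref{eq:cacc}. Their pointwise norms are subharmonic, so these are uniformly bounded too.
\end{proof}

Let $\cB_\nu$ be the space of elements of $\cB(\R^n)$ that are homogeneous of degree $\nu$. It is zero unless $\nu>0$, by the second bullet of Lemma~\ref{lem:reg}. Let $\mathbb H$ be the $L^2_1$ completion of the smooth, compactly supported fields on $S^{n-1}-Z$. The mirrors cut the sphere into finitely many Lipschitz domains over which $\I$ is trivial. So $\mathbb H$ embeds compactly in $L^2$, and the form $\int|\nabla f|^2$ on $\mathbb H$ has discrete spectrum. The spectrum is positive because $\I$ has no parallel section. A \emph{Laplace eigensection} means an eigenvector of this form.

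\begin{lemma}\label{lem:hom}
For $\nu>0$, restriction to $S^{n-1}$ identifies $\cB_\nu$ with the eigenspace for the eigenvalue $\nu(\nu+n-2)$. Moreover, let $u\ne0$ lie in $\cB$ on a ball centered at the origin. Then there is $\nu$ such that $\lambda^{-\nu}u(\lambda x)$ converges as $\lambda\to0$, smoothly on compact subsets of $\R^n-Z$, to a non-zero element of $\cB_\nu$.
\end{lemma}

\begin{proof}
A bounded field with finite energy on the sphere is in $\mathbb H$ because $Z$ has zero capacity. With \eqref{eq:cacc}, this shows that the elements of $\cB_\nu$ restrict to eigensections. Conversely, extend an eigensection to a homogeneous field $u$ of degree $\nu$. Then $\Delta u=0$, and $|u|$ is locally in $L^2_1$ and weakly subharmonic off $Z$. Since $Z$ has zero capacity, $|u|$ is subharmonic on $\R^n$ and thus locally bounded.

For the second assertion, the restriction of $u$ to almost every sphere about the origin is in $\mathbb H$. Its inner product with a fixed eigensection is a bounded function $a(r)$ of the radius that obeys $r^2a''+(n-1)ra'=\nu(\nu+n-2)a$ weakly. So $a$ is a multiple of $r^\nu$. Take the least $\nu$ for which such a multiple is non-zero. Parseval's identity gives convergence in $L^2$ on compact sets, and interior estimates give the rest.
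\end{proof}

\section{Fourier Modes Along the Faces of $Z$}

The purpose of this section is to prove that $D$ does not make an admissible field more singular.

\begin{proposition}\label{prop:D}
If $u\in\cB(\R^n)$ is admissible, then $Du\in\cB(\R^n)$.
\end{proposition}

\begin{proof}
The field $v=Du$ obeys $\Delta v=0$, so the issue is local boundedness. Let $Y$ be the union of the codimension-three faces that lie in $Z$. Steps 1 and 2 treat the points of $Z-Y$, and Step 3 treats $Y$.

\step1 Using the action of $G$, it is enough to work near a relative interior point of $F_{ij}$ with $ij\in S$. Use the coordinates of \eqref{eq:R}. By Lemma~\ref{lem:reg}, all $y$-derivatives of $u$ are bounded. Write $z=w^2$. Then $u$ is an odd function of $w$ that obeys
\[
\Delta_wu=-4|w|^2\Delta_yu\qquad(w\neq0),
\]
and each $y$-derivative of $u$ obeys the same equation. An isolated singularity of a bounded solution to a Poisson equation with bounded right-hand side is removable. Repeated use of the interior estimates for $\Delta_w$ therefore bounds all $w$-derivatives of $u$, locally uniformly in $y$. Since $u$ is odd, Taylor's formula gives
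\[
u=z^{1/2}a^+(y)+\bar z^{1/2}a^-(y)+\mathfrak r,\qquad|\mathfrak r|\le c|z|^{3/2},\quad|\nabla_z\mathfrak r|\le c|z|^{1/2}.
\]

\step2 Split $a^\pm$ into weight components. By \eqref{eq:R}, a leading term has a forbidden eigenvalue if $\mu+q=\pm\frac12$ (forms) or $\mu+q=0$ (spinors). Such terms are absent because $u$ is admissible. For forms, the terms that remain are
\[
z^{1/2}dz\wedge b(y)+\bar z^{1/2}d\bar z\wedge b'(y),
\]
with $b,b'$ forms in the $y$ variables. For spinors they are $z^{1/2}\eta^+(y)+\bar z^{1/2}\eta^-(y)$, with $\eta^\pm$ of weight $\pm\frac12$.

The part of $D$ that differentiates in $z$ annihilates both expressions. Indeed, $z^{1/2}dz$ is closed and coclosed on the plane, and $\gamma_1\partial_1+\gamma_2\partial_2=\gamma_1(\partial_1\pm\ii\partial_2)$ on spinors of weight $\pm\frac12$. As $\nabla_yu$ and $\nabla_z\mathfrak r$ are bounded, so is $v$. Thus $v\in\cB(\R^n-Y)$.

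\step3 If $Y$ is empty, the proof is complete. Otherwise let $t=\dist(x,Y)$. The function $|v|$ is subharmonic on $B(x,t)$. By \eqref{eq:cacc} and the second bullet of Lemma~\ref{lem:reg},
\[
|v(x)|^2\le c_0t^{-n}\int_{B(x,t/2)}|\nabla u|^2\le c\,t^{2\beta-2}.
\]
Let $h=\sum_E\dist(\cdot,E)^{-1}$, summed over the spans $E$ of the faces in $Y$. This function is superharmonic because each $E$ has codimension three, and $h\ge1/t$. For $\varepsilon>0$, the function $|v|-\varepsilon h$ is subharmonic off $Y$ and tends to $-\infty$ at $Y$. So it is subharmonic on $\R^n$, and its value at $x$ is at most the average of $|v|$ over $B(x,1)$. That average is locally bounded by \eqref{eq:cacc}. Now let $\varepsilon\to0$.
\end{proof}

\section{Counting the Admissible Solutions}\label{sec:count}

Set $N_0(L)=2L^{n-1}/(n-1)!$. This is asymptotically the number of independent harmonic polynomials on $\R^n$ of degree at most $L$.

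\begin{proposition}\label{prop:count}
The admissible, homogeneous, $\Z/2$ harmonic fields of degree at most $L$ span a space whose dimension is
\begin{itemize}
\item $\bigl(\binom{n-2}{k-1}\,\delta+o(1)\bigr)N_0(L)$ for $k$-forms with $1\le k\le n-1$;
\item $\bigl(\frac12(\dim\Sigma)\,\delta+o(1)\bigr)N_0(L)$ for spinors.
\end{itemize}
When $n=4$, the self-dual 2-forms and the self-dual spinors account for exactly half of the respective spaces.
\end{proposition}

Complex conjugation preserves admissibility of forms, so the first count also holds over $\R$. Steps 2 and 3 below adapt the classical decompositions of harmonic polynomial spinors and forms (for forms, compare \cite{IT}).

\begin{proof}
Let $V_0$ be either $\Sigma$ or the space of constant $k$-forms. Let $\cA_\nu\subset\cB_\nu$ be the space of admissible elements with values in $V_0$, and let $\cM_\nu\subset\cA_\nu$ be the kernel of $D$. By Lemma~\ref{lem:reg}, the spaces $\cM_\nu$ are the ones to be counted.

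\step1 This step proves that
\begin{equation}\label{eq:weyl}
\sum_{\nu\le L}\dim\cA_\nu=\bigl(\delta\dim V_0+o(1)\bigr)N_0(L).
\end{equation}
Let $U$ be an irreducible representation of $G$. By Lemma~\ref{lem:hom}, its multiplicities in the spaces $\cB_\nu$ are the eigenvalue multiplicities on the $G$-invariant part of $U^*\otimes\mathbb H$. The group $W$ permutes the chambers simply transitively. So an invariant $L^2$ section is the same as a $U^*\otimes V_0$-valued $L^2$ function on one spherical chamber. The domain of the quadratic form lies between the Dirichlet and Neumann domains of that chamber. By the min-max principle and Weyl's law for these two boundary problems, the total multiplicity for $\nu\le L$ is asymptotic to $\dim U\dim V_0\,N_0(L)/|W|$. Multiply by $\dim U$ and sum over the admissible $U$ to get \eqref{eq:weyl}.

\step2 Consider spinors. By Proposition~\ref{prop:D}, $D$ maps $\cA_\nu$ to $\cM_{\nu-1}$. If $\psi\in\cM_{\nu-1}$, then $\gamma(x)\psi\in\cA_\nu$ and $D(\gamma(x)\psi)=(n+2\nu-2)\psi$. Hence $\dim\cA_\nu=\dim\cM_\nu+\dim\cM_{\nu-1}$. With \eqref{eq:weyl}, this proves the second bullet.

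\step3 Consider forms, and record the form degree as a superscript. Write $\dv=-d^*$. Let $\iota$ and $\varepsilon$ be interior and exterior multiplication by $x$. On $p$-forms that are homogeneous of degree $\nu$,
\begin{gather*}
d\iota+\iota d=\nu+p,\qquad \dv\varepsilon+\varepsilon\dv=\nu+n-p,\qquad\dv\iota=-\iota\dv,\\
\Delta\iota=\iota\Delta+2\dv,\qquad\Delta\varepsilon=\varepsilon\Delta+2d .
\end{gather*}
Let $\cK^k_\nu\subset\cA^k_\nu$ be the kernel of $\dv$. Proposition~\ref{prop:D} shows that the maps below are defined:
\[
0\to\cM^k_\nu\to\cK^k_\nu\xrightarrow{\ d\ }\cM^{k+1}_{\nu-1}\to0,\qquad
0\to\cK^k_\nu\to\cA^k_\nu\xrightarrow{\ \dv\ }\cK^{k-1}_{\nu-1}\to0 .
\]
The first sequence is exact because, for $v\in\cM^{k+1}_{\nu-1}$, the form $\iota v$ is in $\cK^k_\nu$ and $d\iota v=(\nu+k)v$.

It follows that $\cK^{k-1}_{\nu-1}=\cM^{k-1}_{\nu-1}\oplus\iota\cM^k_{\nu-2}$. If $w\in\cM^{k-1}_{\nu-1}$, then $\varepsilon w\in\cA^k_\nu$ and $\dv\varepsilon w=(n+\nu-k)w$. If $0\ne v\in\cM^k_{\nu-2}$, then $\nu>2$. Set
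\[
u=\varepsilon\iota v-b|x|^2v,\qquad b=\frac{\nu+k-2}{n+2\nu-4}<1 .
\]
Then $u\in\cA^k_\nu$ and $\dv u=(n+\nu-k-2b)\,\iota v$, with a positive coefficient. So the second sequence is exact too.

By \eqref{eq:weyl} and induction on $k$, the second sequence shows that the count for $\cK^k$ is $(\binom{n-1}k\delta+o(1))N_0(L)$. Since $\cM^0_\nu=0$, the first sequence then gives the first bullet.

\step4 When $n=4$, the Hodge star on 2-forms and the chirality operator on spinors preserve $\cM_\nu$. The operator $\sigma_1$ also preserves $\cM_\nu$, and it exchanges their two eigenspaces.
\end{proof}

\section{A Residue Identity on $S^2$}\label{sec:res}

In this section and the next, $n=3$ and $Z$ is the cone on the vertex set $\mathfrak p\subset S^2$ of one of the solids below:
\begin{equation}\label{eq:solids}
\begin{array}{c|cccc}
 &\text{tetrahedron}&\text{cube}&\text{octahedron}&\text{icosahedron}\\ \hline
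W&A_3&B_3&A_1\times A_1\times A_1&H_3\\
m&3&3&2&5\\
N&4&4&3&6
\end{array}
\end{equation}
For the octahedron, $S$ consists of all three pairs. In the other cases it is one bond with label $m$. For $p\in\mathfrak p$, let $R_p$ be the lift of the rotation through $2\pi/m$ about $p$ that is given near $p$ by \eqref{eq:R}.

Fix $\nu$. Let $\cE$ be the finite dimensional space of homogeneous, $\Z/2$ harmonic complex 1-forms of degree $\nu$, or else the analogous space of spinors. Set $\tau=2$ for 1-forms and $\tau=1$ for spinors. In both cases the values lie in the representation $\mathrm{Sym}^\tau\C^2$ of $\mathrm{Spin}(3)$.

For $p\in\mathfrak p$, complete $p$ to an oriented orthonormal frame $(e,e',p)$ and set $\zeta_p=e+\ii e'$. The pairing $\langle\,,\rangle$ on $\C^3$ is complex bilinear. Let $z$ be the stereographic coordinate on $S^2$ that agrees with $\langle\zeta_p,x\rangle$ to first order at $p$.

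Each Cartesian component $f$ of an element of $\cE$ restricts to a bounded Laplace eigensection on $S^2-\mathfrak p$. With $z=w^2$, it obeys an equation $\Delta_wf=Qf$ with $Q$ real analytic. So $f$ extends over $w=0$ as an odd, real analytic function whose lowest order Taylor term is a harmonic polynomial.

Let $\cE_l\subset\cE$ be the subspace of elements that are $O(|z|^{l+1/2})$ at every $p\in\mathfrak p$. Then $\cE_0=\cE$ and $\bigcap_l\cE_l=0$. An element $v\in\cE_l$ has the expansion
\begin{equation}\label{eq:exp}
v=z^{l+1/2}\,\ell_p^+(v)\,\eta_p^++\bar z^{\,l+1/2}\,\ell_p^-(v)\,\eta^-_p+O(|z|^{l+3/2}),
\end{equation}
which can be differentiated any number of times. Here $\ell^\pm_p$ are linear functionals on $\cE_l$ and $\eta_p^\pm$ are fixed vectors of weight $\pm\tau/2$. The weights come from the most singular term of $Dv=0$: the coefficient of $z^{l+1/2}$ is killed by $\gamma(\zeta_p)$ for a spinor, and by $\zeta_p\wedge$ for a 1-form. By \eqref{eq:R},
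\begin{equation}\label{eq:ell}
\ell_p^\pm\circ R_p=\exp\Bigl(\mp\frac{\pi\ii}m(2l+1+\tau)\Bigr)\,\ell_p^\pm .
\end{equation}

If $\mathfrak p=-\mathfrak p$, choose a lift of $x\mapsto-x$ to $\I$. Let $A$ be its action on the Cartesian components of fields, and let $\mathfrak q\subset\mathfrak p$ contain one point from each antipodal pair. For the tetrahedron, set $A=1$ and $\mathfrak q=\mathfrak p$. In all cases $\mathfrak q$ has $N$ points, and $A$ preserves each $\cE_l$. Write $\cE_l^\alpha$ for the eigenspace of $A$ with eigenvalue $\alpha$.

Use a single index $a$ for the $2N$ pairs $(p,\pm)$ with $p\in\mathfrak q$. The common kernel of the $\ell_a$ on $\cE_l^\alpha$ is $\cE^\alpha_{l+1}$. Let $\zeta_a$ be $\zeta_p$ or $\bar\zeta_p$ according to the sign, and let $\xi_a\in\C^2$ be a vector of the corresponding weight $\pm\frac12$. Then $\zeta_a$ is a multiple of $\xi_a^{\otimes2}$ and $\eta_a$ is a multiple of $\xi_a^{\otimes\tau}$. Since $\mathfrak q$ has no antipodal pair, the $\xi_a$ define $2N$ distinct points of $\mathbb{CP}^1$.

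\begin{lemma}\label{lem:res}
Set $\kappa=4l+2\tau+2$. There are non-zero constants $c_a$ such that
\begin{equation}\label{eq:res}
\sum_ac_a\,\varphi(\xi_a)\,\ell_a(v)\,\ell_a(v')=0
\end{equation}
whenever $v\in\cE_l^\alpha$, $v'\in\cE_l^{1/\alpha}$, and $\varphi$ is a homogeneous polynomial of degree $\kappa$ on $\C^2$.
\end{lemma}

\begin{proof}
Let $f$ and $f'$ be the restrictions to $S^2$ of components of $v$ and $v'$. Set $\mu=l+\frac12$. Let $b_p^\pm$ and $b'^\pm_p$ be their coefficients of $z^\mu$ and $\bar z^\mu$ at $p$.

Fix $\omega\in\C^3$ and let $X=(\omega\times x)\cdot\nabla$. This complex Killing field commutes with the Laplacian and with $A$. Near $p$,
\[
X=-\ii\langle\omega,\zeta_p\rangle\partial_z+\ii\langle\omega,\bar\zeta_p\rangle\partial_{\bar z}+X',
\]
where $X'$ is a smooth vector field that vanishes at $p$. So $h=X^{2l+1}f'$ obeys the same eigenvalue equation as $f$ on $S^2-\mathfrak p$, and
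\[
h=c_\mu\Bigl(\langle\omega,\zeta_p\rangle^{2l+1}b'^+_p\,z^{-\mu}-\langle\omega,\bar\zeta_p\rangle^{2l+1}b'^-_p\,\bar z^{-\mu}\Bigr)+O(|z|^{1-\mu}).
\]
The constant $c_\mu=(-\ii)^{2l+1}\mu(\mu-1)\cdots(\mu-2l)$ is not zero.

The vector field $f\nabla h-h\nabla f$ is single valued and divergence free on $S^2-\mathfrak p$. Its flux out of a small disk about $p$ is independent of the radius. Letting the radius go to zero shows that the flux is
\begin{equation}\label{eq:flux}
-4\pi\mu c_\mu\Bigl(\langle\omega,\zeta_p\rangle^{2l+1}b^+_pb'^+_p-\langle\omega,\bar\zeta_p\rangle^{2l+1}b^-_pb'^-_p\Bigr);
\end{equation}
the mixed terms have the factor $e^{\pm2\ii\mu\theta}$ and integrate to zero. The fluxes sum to zero over $\mathfrak p$. If $\mathfrak p=-\mathfrak p$, then the vector field is invariant under the antipodal map, because $Af=\alpha f$ and $Ah=\alpha^{-1}h$. The fluxes at $p$ and $-p$ are then equal. In every case, the sum of \eqref{eq:flux} over $\mathfrak q$ is zero.

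Now let $\lambda$ be a linear form on $\C^2$. Take both components to be $\lambda^{\otimes\tau}$, and take $\omega$ so that $\langle\omega,\cdot\rangle=\lambda^{\otimes2}$. The result is \eqref{eq:res} for $\varphi=\lambda^\kappa$, with constants $c_a\ne0$ that do not depend on $\lambda$, $v$ or $v'$. Such powers span the polynomials of degree $\kappa$.
\end{proof}

\begin{lemma}\label{lem:dim}
If $\alpha=\pm1$, then $\dim(\cE^\alpha_l/\cE^\alpha_{l+1})\le\max(0,\,N-2l-\tau-1)$.
\end{lemma}

\begin{proof}
Suppose that the quotient has dimension $e>0$. Choose $e$ of the $\ell_a$ that form a basis of its dual. Choose $\varphi$ to vanish at exactly $\min(\kappa,2N-e)$ of the other $\xi_a$, and at no further $\xi_a$. There remain $M=\max(2N-\kappa,e)$ indices with $\varphi(\xi_a)\ne0$, and their functionals embed the quotient in $\C^M$. By \eqref{eq:res}, the image is isotropic for a non-degenerate quadratic form. Thus $2e\le M$, and so $2e\le2N-\kappa$.
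\end{proof}

\section{The Four Platonic Links}\label{sec:plat}

\begin{proposition}\label{prop:plat}
For each solid in \eqref{eq:solids} and each $p\in\mathfrak p$, the operator $R_p$ has no forbidden eigenvalue on $\cE$. For the octahedron, $\cE=0$ in the case of 1-forms.
\end{proposition}

\begin{proof}
Let $K$ be complex conjugation in the case of 1-forms. In the case of spinors, let it be an antilinear automorphism of $\C^2$ that anticommutes with $\gamma_1,\gamma_2,\gamma_3$. Then $K$ maps $\cE^\alpha_l$ onto $\cE_l^{\bar\alpha}$, and it exchanges the kernels of $\ell_p^+$ and $\ell_p^-$.

\step1 \emph{The octahedron.} By \eqref{eq:rel}, the lifts $\tilde s_1,\tilde s_2,\tilde s_3$ of the coordinate reflections are anticommuting involutions of $\I$. Take $A$ to be given by their product. Then $A^2=-1$, and $A$ commutes with each $\sigma_i$. The cyclic permutation of the coordinates lifts to an operator $T$ on fields that preserves each $\cE_l$. One has $TAT^{-1}=\pm A$, and the sign is $+$ because $T^3$ is a scalar. So $T$ and the $\sigma_i$ act on $\cE_l^{\ii}$ and on $\cE_l^{-\ii}$.

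Take $\mathfrak q$ to be the standard basis. The operator $T$ permutes its three points cyclically. A coordinate reflection that fixes $p$ exchanges $\ell_p^+$ and $\ell_p^-$, up to non-zero factors. Hence the six functionals $\ell_a$ are either all zero or all non-zero on $\cE_l^{\ii}$. Because of $K$, the same alternative holds on $\cE_l^{-\ii}$.

Suppose that $\cE_l\ne\cE_{l+1}$. Then all six bilinear forms $\ell_a\otimes\ell_a$ on $\cE_l^{\ii}\times\cE_l^{-\ii}$ are non-zero. If $\kappa\ge5$, there is a polynomial $\varphi$ that vanishes at exactly five of the six points $\xi_a$, and this contradicts \eqref{eq:res}. So $\kappa=4$, which means that $\tau=1$ and $l=0$. This proves that $\cE=0$ for 1-forms, and that $\cE_1=0$ for spinors.

For spinors with $\cE\neq0$, choose $\varphi$ to vanish at any four of the six points. By \eqref{eq:res}, the other two bilinear forms are proportional. So all $\ell_a$ are proportional on $\cE^{\ii}$, and likewise on $\cE^{-\ii}$. Each of these spaces is thus a line on which every $\ell_p^+$ is non-zero. Since $R_p$ commutes with $A$, equation \eqref{eq:ell} gives $R_p=-1$.

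\step2 \emph{The tetrahedron and the cube.} By Lemma~\ref{lem:split}, $W$ acts on $\I$. For the cube, and in Step~3 for the icosahedron, take $A$ to be given by the central element $-1\in W$. Then $A^2=1$ and $A$ commutes with $G$. If $\cE_l^\alpha\ne\cE_{l+1}^\alpha$, then both $\ell_p^+$ and $\ell_p^-$ are non-zero on $\cE_l^\alpha$ at every $p$. This follows from the symmetry $K$ and the transitivity of $W$ on $\mathfrak p$.

Here $N=4$ and $m=3$. Lemma~\ref{lem:dim} gives $\cE_1=0$. It also gives $\dim\cE^\alpha\le1$ for 1-forms and $\dim\cE^\alpha\le2$ for spinors. Suppose that $\cE^\alpha\ne0$. For 1-forms, \eqref{eq:ell} says that $R_p=-1$. For spinors, it says that $\ell_p^\pm$ are eigenvectors with the distinct eigenvalues $e^{\mp2\pi\ii/3}$, and so they span the dual of $\cE^\alpha$. None of these eigenvalues is forbidden.

\step3 \emph{The icosahedron.} Here $N=6$ and $m=5$. It is enough to consider a non-zero quotient $U=\cE^\alpha_l/\cE^\alpha_{l+1}$.

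For spinors, Lemma~\ref{lem:dim} gives $\dim U\le4$. By Lemma~\ref{lem:split}, $U$ is a representation of the binary icosahedral group in which $-1$ acts as $-1$ and $R_p$ is an element of order $5$. The irreducible representations of this sort have dimensions $2,2,4,6$. An element of order $5$ has the eigenvalue $1$ only in the last.

For 1-forms, $U$ is a representation of the icosahedral rotation group in which $-R_p$ is an element of order $5$. Lemma~\ref{lem:dim} leaves two cases. If $l=1$, then $U$ is a line, so it is trivial and $R_p=-1$. If $l=0$, then $\dim U\le3$, and \eqref{eq:ell} says that $-R_p$ has the eigenvalues $e^{\pm2\pi\ii/5}$. So $U$ is irreducible of dimension $3$, and the remaining eigenvalue of $-R_p$ is $1$. The eigenvalues of $R_p$ are then $-1$ and $e^{\pm3\pi\ii/5}$, which are not forbidden.
\end{proof}

\section{Reduction to a Link}\label{sec:red}

Return now to the general $n$, $W$ and $S$ of Section~\ref{sec:top}.

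\begin{proposition}\label{prop:red}
Let $v$ be a $\Z/2$ harmonic form or spinor on a ball centered at the origin, and let $|J|=3$.
\begin{itemize}
\item If $v$ is a form and the link of $F_J$ is the vertex set of a regular octahedron, then $v=0$.
\item Suppose that the link of $F_J$ is the vertex set of a solid from \eqref{eq:solids}. Let $ij\in S$ lie in $J$, with $m_{ij}$ equal to the number $m$ for that solid. Then $v$ has zero projection to the forbidden eigenspaces of $R_{ij}$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that one of the bullets fails. The spectral projections of $R_{ij}$ are polynomials in $R_{ij}$, so they preserve the $\Z/2$ harmonic fields. In the second case it can therefore be assumed that $v$ is an eigenvector with a forbidden eigenvalue. Every operation below commutes with $R_{ij}$.

Choose a relative interior point $x_0$ of $F_J$ inside the ball. The field $v$ is real analytic on a connected set, so it is not identically zero near $x_0$. Move the origin to $x_0$. Near the new origin, $Z$ is $Z'\times\R^{n-3}$, where $Z'$ is the cone on the link. Apply Lemma~\ref{lem:hom}, with $W_J$ in place of $W$, to get a non-zero, homogeneous solution $v_0\in\cB_\nu$ of $Dv_0=0$ for this product.

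By the third bullet of Lemma~\ref{lem:reg}, a derivative of $v_0$ along $\R^{n-3}$ is a solution in $\cB_{\nu-1}$. These spaces vanish in non-positive degree. After finitely many derivatives, one reaches a non-zero, homogeneous solution that is constant along $\R^{n-3}$.

If it is a spinor, split $\Sigma$ into irreducible modules for the Clifford algebra of $\R^3$. Some component is a non-zero, homogeneous, $\Z/2$ harmonic spinor on $\R^3$. If it is a form, write it as $\sum v_I\wedge dy^I$, with $y$ the coordinates on $\R^{n-3}$. Each $v_I$ is closed and coclosed on $\R^3-Z'$. The 0-forms and 3-forms among them are parallel, and hence zero. The Hodge star converts the 2-forms to 1-forms. So there is a non-zero, homogeneous, $\Z/2$ harmonic 1-form on $\R^3$. Either outcome contradicts Proposition~\ref{prop:plat}.
\end{proof}

\part{Reflection Groups and Regular Polytopes}

\section{Admissible Representations}

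\begin{lemma}\label{lem:pos}
The number $\delta$ in \eqref{eq:delta} is positive in each of these cases:
\begin{itemize}
\item Forms, when $S$ consists of bonds with odd label.
\item Spinors, when $S$ consists of all pairs with $m_{ij}$ even.
\item Spinors, when $S$ consists of bonds.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to find one non-zero admissible representation of the relations \eqref{eq:rel}. In the first case, send $\sigma_i$ to the sign $\epsilon_i$ from the proof of Lemma~\ref{lem:split}. In the second, send every $\sigma_i$ to $1$. In both cases $R_{ij}$ acts as $-1$ for $ij\in S$, and this is not forbidden.

The third case uses a variant of the Clifford algebra construction of projective representations of reflection groups (see \cite{Mo}). Define
\[
\theta_{ij}=\begin{cases}\pi/m_{ij}&ij\notin S,\\ \pi-\pi/m_{ij}&ij\in S\text{ with }m_{ij}\text{ odd},\\ 2\pi/m_{ij}&ij\in S\text{ with }m_{ij}\text{ even}.\end{cases}
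\]
In each case $|\cos\theta_{ij}|\le\cos(\pi/m_{ij})$. So, for any real $t\neq0$,
\[
\sum_it_i^2-2\sum_{i<j}\cos\theta_{ij}\,t_it_j\ \ge\ \Bigl|\sum_i|t_i|\,\alpha_i\Bigr|^2>0 .
\]
Hence there are unit vectors $\beta_i\in\R^n$ with $\langle\beta_i,\beta_j\rangle=-\cos\theta_{ij}$. Let $\sigma_i$ act on $\Sigma$ as $\gamma(\beta_i)$. Then $R_{ij}$ is unitary and $R_{ij}+R_{ij}^{-1}=2\cos\theta_{ij}$, so its eigenvalues are among $e^{\pm\ii\theta_{ij}}$. These are never $1$. The product $m_{ij}\theta_{ij}$ is an even multiple of $\pi$ when $ij\in S$, and it is $\pi$ otherwise. Thus \eqref{eq:rel} holds.
\end{proof}

\section{Proofs of Theorems \ref{thm:all} and \ref{thm:cox}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Suppose first that $P$ is not the cross-polytope, and let $\{p_1,\dots,p_{n-1}\}$ be its Schl\"afli symbol. Take $W$ to be the full symmetry group of $P$, with $m_{i,i+1}=p_i$. The chamber is spanned by the centers of the faces in a flag of $P$, and $F_{n-1,n}$ is spanned by the centers of those with dimension at most $n-3$. So $Z=Z_S$, where $S$ is the single bond $\{n-1,n\}$. By the classification of regular polytopes, its label $p_{n-1}$ is $3$ or $5$. Lemma~\ref{lem:pos} and Proposition~\ref{prop:count} give the existence of spinors and of $k$-forms. Infinitely many degrees occur because each $\cB_\nu$ is finite dimensional.

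For $J=\{n-2,n-1,n\}$, the link of $F_J$ is the vertex set of the solid $\{p_{n-2},p_{n-1}\}$. Unless $P$ is the dodecahedron, this solid is a tetrahedron, cube or icosahedron, and $p_{n-1}$ is its number $m$ in \eqref{eq:solids}. If $v$ is $\Z/2$ harmonic, apply Proposition~\ref{prop:red} to each element of its $G$-orbit. The conclusion is that $v$ is admissible.

Now let $P$ be the cross-polytope. Then $Z$ is the union of the coordinate subspaces $x_i=x_j=0$. Take $W$ to be the group generated by the coordinate reflections, and $S$ to be the set of all pairs. All $m_{ij}$ equal $2$, and all links are octahedral. Lemma~\ref{lem:pos} and Proposition~\ref{prop:count} supply spinors. Proposition~\ref{prop:red} shows that all $\Z/2$ harmonic spinors are admissible and all $\Z/2$ harmonic forms are zero.

Finally, suppose that $P$ is not the dodecahedron. A homogeneous, $\Z/2$ harmonic 1-form $v$ of degree $\nu$ equals $d(\iota v)/(\nu+1)$, and $\iota v$ is an admissible function in $\cB_{\nu+1}$. Conversely, the differential of any such function is $\Z/2$ harmonic by Proposition~\ref{prop:D}. Lemma~\ref{lem:hom} identifies these functions with the admissible eigensections.
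\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cox}]
The first two bullets follow from Lemmas~\ref{lem:I} and~\ref{lem:pos} and Proposition~\ref{prop:count}. For the third, $W$ is $B_n$ or $F_4$, and $S$ contains the bond with label $4$. If some bond adjacent to it is not in $S$, then the two bonds define a subgroup $W_J$ of type $B_3$ whose link is octahedral. Proposition~\ref{prop:red} then applies.

Apart from the two excluded cases, what remains is $W=B_n$ with $n\ge4$ and with $S$ containing both $\{1,2\}$ and $\{2,3\}$. Here the indices are chosen so that $m_{12}=4$. The link for $J=\{2,3,4\}$ is the vertex set of a tetrahedron if $\{3,4\}\notin S$, and of a cube if $\{3,4\}\in S$.

Let $U$ be the span of the $G$-orbit of a $\Z/2$ harmonic form. Since $R_{23}^3=-1$, Proposition~\ref{prop:red} shows that $R_{23}=-1$ on $U$. Thus $\sigma_2=-\sigma_3$ on $U$. But $\sigma_1$ commutes with $\sigma_3$ by \eqref{eq:rel}. So it commutes with $\sigma_2$ on $U$, and $R_{12}^4=1$ there. As $R_{12}^4=-1$ by \eqref{eq:rel}, the space $U$ is zero.
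\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
Let $W$ be the product of the dihedral groups of orders $4a$ and $4b$ whose mirrors pass through the vertices of the two polygons. All $m_{ij}$ are even. The cone on the edges of $P$ is the union of all codimension-two faces of the chambers. Apply Lemmas~\ref{lem:I} and~\ref{lem:pos} and Proposition~\ref{prop:count}.
\end{proof}

\section{The Six Regular 4-Polytopes and the Proof of Theorem \ref{thm:four}}

When $n=4$, one has $N_0(L)=L^3/3$. Theorem~\ref{thm:all} and Proposition~\ref{prop:count} prove everything in Theorem~\ref{thm:four} except the values of $\delta$, which are computed here.

The number $\delta$ is a proportion. Take the part of the regular representation of $G$ on which $-1$ acts as $-1$. Then $\delta$ is the fraction of it that is killed by the forbidden projections of all conjugates of the $R_{ij}$. So $G$ can be replaced in the computation by any subgroup that contains $-1$ and these conjugates.

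\subsection{The 16-cell}
Here $|W|=16$. For forms, $R_{ij}^2=-1$ and both eigenvalues are forbidden, so $\delta=0$. For spinors, admissibility says that each $R_{ij}$ is $-1$, which is to say that all $\sigma_i$ are equal. There are two such irreducible representations, both of dimension one. So $\delta=1/8$.

\subsection{Forms for the 5-, 8-, 24- and 120-cell}
By Lemma~\ref{lem:split}, the admissible representations are those of $W$ in which $s_4s_3$ acts trivially. So $\delta=1/|H|$, where $H$ is the normal closure of $s_4s_3$.

In $W/H$, the element $s_3=s_4$ commutes with $s_1$ and $s_2$. If $p_2=3$, this forces $s_2=s_3$; and if $p_1$ is also odd, it then forces $s_1=s_2$. Thus $W/H$ has order $2,4,12,2$ in the four cases. The orders of $W$ are $120$, $384$, $1152$ and $14400$. So $|H|$ is $60$, $96$, $96$ and $7200$.

For the 5-cell and the 120-cell, $H$ is the whole rotation group. Every $\Z/2$ harmonic form for these two polytopes therefore has the invariance that was imposed in \cite{TW26}.

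\subsection{Spinors for the 5-, 8- and 24-cell}
Identify $\mathrm{Spin}(4)$ with the pairs of unit quaternions, acting by $x\mapsto gxg'^{-1}$. By Lemma~\ref{lem:split}, the task is to find the representations of the preimage of $H$ in which the order $3$ lift of $s_4s_3$ has no eigenvalue $1$.

For the 5-cell, the preimage is the binary icosahedral group $2I$. Table~\ref{tab} shows that only the two representations of dimension $2$ qualify. So $\delta=8/60=2/15$.

Realize the 8-cell as $[-1,1]^4$, and the 24-cell as the hull of the unit Hurwitz quaternions. In both cases an edge rotation lifts to $(g,g)$, where $g=-\frac12(1+i+j+k)$ has order $3$, and the preimage of $W\cap SO(4)$ contains $Q_8\times Q_8$. Taking commutators shows that the preimage of $H$ contains $(Q_8\times Q_8)\rtimes\langle(g,g)\rangle$. The two groups are equal because $|H|=96$. All subgroups of order $3$ in this group are conjugate.

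An irreducible representation in which $(-1,-1)$ acts as $-1$ is one of the two half-spin representations, tensored with an irreducible representation of the tetrahedral group $(Q_8/\pm1)\rtimes\Z/3$ that comes from the other factor. The element $(g,g)$ has the eigenvalues $e^{\pm2\pi\ii/3}$ on a half-spin representation. So the tensor product is admissible only when the second representation is trivial. Hence $\delta=8/96=1/12$.

\subsection{Spinors for the 120-cell, and the 600-cell}
The preimage of the rotation group is now $2I\times2I$. Table~\ref{tab} lists the eigenvalues of two elements of $2I$ in its irreducible representations. The element of order $5$ is the one that acts by conjugation as a rotation through $2\pi/5$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccccc|cccc}
\toprule
representation & $\mathbf1$&$\mathbf3$&$\mathbf3'$&$\mathbf4$&$\mathbf5$&$\mathbf2$&$\mathbf2'$&$\mathbf4'$&$\mathbf6$\\
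\midrule
order $3$ & $0$&all&all&all&all&$\pm1$&$\pm1$&all&all\\
order $5$ & $0$&$0,\pm1$&$0,\pm2$&$\pm1,\pm2$&all&$\pm2$&$\pm1$&$\pm1,\pm2$&all\\
\bottomrule
\end{tabular}
\medskip
\caption{The residues $a$ modulo $m$ for which $e^{2\pi\ii a/m}$ is an eigenvalue of the element of order $m$. The center of $2I$ acts trivially in the first five representations and by $-1$ in the last four.}\label{tab}
\end{table}

The odd order lift of $s_4s_3$ is conjugate to $(g,g)$, where $g$ is the element of order $3$ for the 120-cell and of order $5$ for the 600-cell. Its residues on an outer tensor product are the sums of the residues on the two factors. For spinors, the factors come from opposite sides of the table and no sum can be $0$. For forms on the 600-cell, they come from the same side and no sum can be $\pm2$, because $-e^{\pm\pi\ii/5}=e^{\mp4\pi\ii/5}$. The admissible pairs are as follows.
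\begin{itemize}
\item Spinors for the 120-cell: $(\mathbf2,\mathbf1)$, $(\mathbf2',\mathbf1)$ and their transposes. So $\delta=16/7200=1/450$.
\item Spinors for the 600-cell: $(\mathbf2,\mathbf1)$, $(\mathbf2',\mathbf1)$, $(\mathbf4',\mathbf1)$, $(\mathbf2,\mathbf3)$, $(\mathbf2',\mathbf3')$ and their transposes. So $\delta=2(4+4+16+36+36)/7200=2/75$.
\item Forms for the 600-cell: $(\mathbf1,\mathbf1)$, $(\mathbf2,\mathbf2)$, $(\mathbf3,\mathbf1)$ and $(\mathbf1,\mathbf3)$. So $\delta=(1+16+9+9)/7200=7/1440$.
\end{itemize}
This completes the proof of Theorem~\ref{thm:four}. \qed

\begin{thebibliography}{99}

\bibitem{AG} D.~H. Armitage and S.~J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem{CH} J.~Chen and S.~He, \emph{On the existence and rigidity of critical $\Z_2$ eigenvalues}, arXiv:2404.05387.

\bibitem{CH2} J.~Chen and S.~He, \emph{Examples of $\Z/2$-harmonic 1-forms}, arXiv:2609.18915.

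\bibitem{FMM} F.~Franceschini, R.~Mazzeo and P.~Minter, \emph{Minimal surfaces with stratified branching sets}, arXiv:2603.27168.

\bibitem{HHS} A.~Haydys, S.~He and W.~A. Salm, \emph{Deformation rigidity for $\Z/2$ eigensections}, arXiv:2604.17044.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{IT} A.~Ikeda and Y.~Taniguchi, \emph{Spectra and eigenforms of the Laplacian on $S^n$ and $P^n(\C)$}, Osaka J. Math. \textbf{15} (1978), 515--546.

\bibitem{Mo} A.~O. Morris, \emph{Projective representations of reflection groups}, Proc. London Math. Soc. \textbf{32} (1976), 403--420.

\bibitem{T} C.~H. Taubes, \emph{The zero loci of $\Z/2$ harmonic spinors in dimension 2, 3 and 4}, arXiv:1407.6206.

\bibitem{TW20} C.~H. Taubes and Y.~Wu, \emph{Examples of singularity models for $\Z/2$ harmonic 1-forms and spinors in dimension three}, Proceedings of the G\"okova Geometry-Topology Conferences 2018/2019, International Press, 2020, 37--66.

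\bibitem{TW24} C.~H. Taubes and Y.~Wu, \emph{Topological aspects of $\Z/2\Z$ eigenfunctions for the Laplacian on $S^2$}, J. Differential Geom. \textbf{128} (2024), 379--462.

\bibitem{TW26} C.~H. Taubes and Y.~Wu, \emph{Homogeneous $\Z/2$-harmonic forms and spinors on $\R^4$ from regular 4-polytopes}, arXiv:2604.20840.

\end{thebibliography}

\end{document}
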